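\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\round}[1]{\lfloor #1 \rfloor}
\newcommand{\roundup}[1]{\lceil #1 \rceil}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}
\title{An elementary proof of the effective log Iitaka theorem in Kodaira codimension one for surfaces and threefolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Todorov proved that if $(X,\Delta)$ is a klt pair of dimension at most three and Kodaira codimension one, with coefficients in a fixed DCC set, then a bounded multiple of $K_X+\Delta$ induces the Iitaka fibration. We give a short proof, valid for lc pairs, based on an explicit formula for the moduli part and on the theory of smooth surfaces. It uses no variation of Hodge structure, no threefold minimal model program and none of the known boundedness theorems for log pairs. We also reprove Todorov's bound on the denominators of the moduli part and his birational boundedness theorem for log surfaces.
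\end{abstract}

\section{Introduction.}

For a relatively minimal elliptic surface $f\colon S\to C$, Kodaira's formula writes $K_S$ as the pull-back of $K_C+B_C+M_C$. The divisor $B_C$ records the singular fibres, and $12M_C$ is the pull-back of a point under the $j$-invariant. Questions about the pluricanonical systems of $S$ thereby become questions about a curve.

There is a formula of the same shape,
$$
K_X+\Delta\sim_\Q f^*(K_Y+B_Y+M_Y),
$$
whenever $f\colon X\to Y$ is a fibration, $K_X+\Delta$ is $\Q$-linearly a pull-back, and $(X,\Delta)$ is lc over the generic point of $Y$ (see \cite{ko}). The \emph{discriminant} $B_Y$ has coefficient $1-t_Q$ along a prime divisor $Q$, where $t_Q$ is the log canonical threshold of $f^*Q$ over the generic point of $Q$. The remainder $M_Y$ is the \emph{moduli part}. Prokhorov and Shokurov conjectured that a bounded multiple of it is base point free on some birational model of $Y$. They proved this in relative dimension one, using $\overline{M}_{0,n}$ and without an explicit constant \cite[Theorem 8.1]{ps}. In the same case Todorov \cite[Theorem 3.2]{tod} bounded the denominators of $M_Y$ explicitly by the Hodge theoretic method of Fujino and Mori \cite{fm}, and Floris \cite{flo} found an elementary and nearly sharp bound for them.

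The main application in \cite{tod} is the klt case of the following statement, and our purpose is to give a simple proof of it.

\begin{theo}\label{main}
Let $\A\subset[0,1]\cap\Q$ be a DCC set. There is a positive integer $m_0=m_0(\A)$ with the following property. If $(X,\Delta)$ is a projective lc pair with coefficients in $\A$, $\dim X\le3$ and $\kappa(K_X+\Delta)=\dim X-1$, then $|\round{m(K_X+\Delta)}|$ induces the Iitaka fibration for every positive multiple $m$ of $m_0$.
\end{theo}

Much more is now known. Chen, Han and Liu \cite{chl} treat all Kodaira dimensions for $\dim X\le 3$, and the recent preprints \cite{oai,hls} treat higher dimensions. These works use complements or good minimal models. The shortest route to Theorem \ref{main} that we know in the literature combines three results: the theorem of Prokhorov and Shokurov, the ACC for log canonical thresholds (to control $B_Y$), and effective birationality on $Y$. The last is deduced in \cite{tod} from the theorems of Alexeev and Mori \cite{alex,am}, and is proved in all dimensions in \cite{hmx14,bz}. We assume none of these results. Instead we prove the next two theorems directly.

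\begin{theo}\label{moduli}
Let $f\colon X\to Y$ be a surjective morphism of normal projective varieties with connected fibres, whose generic fibre $F$ is a curve. Let $\Delta$ be a $\Q$-divisor whose horizontal coefficients lie in $[0,1]$, such that $K_X+\Delta$ is $\Q$-linearly equivalent to the pull-back of a $\Q$-Cartier divisor. If $F$ has genus one put $I=12$. Otherwise put $I=r\cdot(2r)!$, where $r>0$ is an integer with $r\Delta|_F$ integral. Then the moduli part has a representative $M$ such that $IM$ is integral on every birational model of $Y$, and base point free on some model.
\end{theo}

\begin{theo}\label{bir}
Let $\A\subset[0,1]\cap\Q$ be a DCC set. There is an integer $m_1=m_1(\A)$ such that, for every projective lc surface $(Y,B)$ with coefficients in $\A$ and $K_Y+B$ big, the systems $|\round{m(K_Y+B)}|$ and $|\roundup{m(K_Y+B)}|$ are birational for all $m\ge m_1$.
\end{theo}

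For Theorem \ref{moduli} we express each coefficient of $M$ as the minimal weight of a differential on $F$, and compute it with products of logarithmic one-forms on $\PP^1$. The same computation gives the DCC property of the boundary on $Y$, and it works on any log resolution of $X$. Weights of pluricanonical forms come from \cite{ks,mn}, and weights are also used to bound moduli denominators in \cite{oai,hls}. The products we use are the classical invariants of points on a line that go back to Kempe. The descent of sections to $Y$ is modelled on \cite[Section 4]{fm}.

For Theorem \ref{bir} we follow the plan of Hacon, M$^{\rm c}$Kernan and Xu \cite{hmx13}, which builds on ideas of Tsuji and Alexeev: prove birationality in terms of the volume, obtain a bounded model, and then bound the volume from below. Two observations make this short. First, a single consequence of the Hodge index theorem (Lemma \ref{ineq}) bounds Seshadri constants from below and the degree of the boundary from above. It replaces the study of log canonical centres, which is also the method behind the related estimate in \cite{bie}. Second, Higman's lemma replaces the limits of b-divisors in \cite{hmx13}, while a comparison of intersection matrices replaces the invariance of plurigenera.

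\section{Preliminaries.}

\subsection{Notation and conventions.}

We work over $\C$, with the terminology of \cite{km}, and $\N=\{0,1,2,\dots\}$. A linear system \emph{induces the Iitaka fibration} if the ratios of its sections generate the function field of the base of that fibration \cite[Theorem 2.1.33]{laz}. We view sections of $\round{m(K_X+\Delta)}$ as rational $m$-canonical forms. If $(X,\Delta)$ is lc, this space of forms is unchanged when we pass to a log resolution and give every exceptional divisor coefficient one. We always modify pairs in this way.

On smooth projective surfaces we use the Hodge index theorem, Zariski decomposition, Mori's description of the $K$-negative extremal rays \cite[Chapter 1]{km}, and the following two facts.
\begin{description}
\item[(S1)] (Vanishing, \cite[Theorem 5.1]{sakai}.) If $L$ is a nef and big $\Q$-divisor on $Y$, then $H^1(Y,K_Y+\roundup{L})=0$.
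\item[(S2)] (Moving curves, \cite[Section 1]{el}.) If $x\in Y$ is very general, then every irreducible curve $C$ of multiplicity $e\ge1$ at $x$ satisfies $C^2\ge e(e-1)$.
\end{description}

\subsection{Generalities on weights.}

By a \emph{valuation} of a function field $L/\C$ we mean $w=c\cdot\ord_E$, where $c\in\Q_{>0}$ and $E$ is a prime divisor on a normal model of $L$. The restriction of $w$ to a subfield containing $\C$ is trivial or is again such a valuation, and $w$ extends to any finite extension of $L$ (cf.\ \cite[Lemma 2.45]{km}). The \emph{weight} of a nonzero rational $m$-canonical form $\omega$ is
$$
w(\omega)=c\,(\mult_E\dv\omega+m).
$$
Weights are additive in products. By the Hurwitz formula they are unchanged under finite extensions of $L$. A nonzero top form $\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}$ has at most simple poles, so its weight is at least zero. Taking the residue along $E$ shows that the weight is zero if $w(t_1)\neq0$ and $t_2,\dots,t_n$ are units with algebraically independent residues.

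Suppose that $L=k(F)$ for a curve $F$ over a function field $k$, and that $v=w|_k$ is nontrivial. We then write $w|v$. For a nonzero rational $r$-differential $\theta$ on $F$ put
$$
w(\theta)=w(\theta\wedge\eta)-v(\eta),
$$
where $\eta$ is a nonzero rational $r$-canonical form of $k$. This does not depend on $\eta$. Choosing for $\eta$ a logarithmic form of weight zero, we find for nonconstant functions $x$ on $F$ that
\begin{equation}\label{dlog}
w(dx/x)\ge0,
\end{equation}
with equality if $x$ is a unit whose residue is transcendental over the residue field of $v$.

\subsection{DCC sets.}

A set of real numbers is a \emph{DCC set} if it is well-ordered. Our coefficient sets $\A\subset[0,1]\cap\Q$ may and will be assumed to contain $0$ and $1$. The set $\A_\infty$ of finite sums of elements of $\A$ is again a DCC set, so we can define
$$
\delta(\A)=\min\{s-2\mid s\in\A_\infty,\ s>2\}.
$$
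Every nonzero element of $\A$ is at least $\delta=\delta(\A)$. Hence if $B$ has coefficients in $\A$ and $D=K_Y+B$, then
\begin{equation}\label{floor}
\round{mD}\ \ge\ mK_Y+(m-\tfrac1\delta)B\ =\ (m-\tfrac1\delta)D+\tfrac1\delta K_Y.
\end{equation}

A partially ordered set is \emph{well-quasi-ordered} if every infinite sequence in it has terms $x_i\le x_j$ with $i<j$. A finite product of well-ordered sets has this property, as one sees by passing to a subsequence for each factor. Higman's lemma \cite{hig} implies that for any infinite sequence of finite subsets $T_i$ of a well-quasi-ordered set, there are $i<j$ such that each element of $T_i$ lies below an element of $T_j$. We need the following dual form. For $\N^n$ it is Maclagan's theorem on monomial ideals \cite{mac}; see also \cite{ap}.

\begin{lemma}\label{wqo}
Let $S_1,S_2,\dots$ be finite subsets of $\Lambda=\N^n\times\A$, with the product order. Then there are $i<j$ such that each element of $S_j$ is greater than or equal to some element of $S_i$.
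\end{lemma}

\begin{proof}
Let $\bar\Lambda$ be obtained by adding a largest element $\infty$ to each factor. The \emph{box with corner} $c\in\bar\Lambda$ is the set of $x\in\Lambda$ with $x_l<c_l$ for all $l$. The complement of $\{x\mid x\ge s\}$ is a union of $n+1$ boxes, and the intersection of two boxes is a box. So the set $\Lambda_i$ of points lying above no element of $S_i$ is a finite union of boxes. Higman's lemma, applied to the sets of corners, gives $i<j$ with $\Lambda_i\subset\Lambda_j$. Since $S_j$ misses $\Lambda_j$, it misses $\Lambda_i$.
\end{proof}

\section{Computing the moduli part.}

Let $k/\C$ be a function field and $F$ a smooth projective geometrically connected curve over $k$. Let $\Delta_F$ be a $\Q$-divisor with coefficients in $[0,1]$ and $\deg(K_F+\Delta_F)=0$. If $F$ has genus zero, choose $r$ with $r\Delta_F$ integral and put $I=r\cdot(2r)!$. Otherwise $F$ has genus one and $\Delta_F=0$, and we put $r=2$ and $I=12$. In both cases there is an $r$-differential $\varphi$ on $F$ with $\dv\varphi=-r\Delta_F$.

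\begin{theo}\label{weight}
There are $g_1,\dots,g_n\in k^*$ such that for every valuation $v$ of $k$
$$
\mu(v):=\frac1r\min_{w|v}w(\varphi)=-\frac1I\min_j v(g_j).
$$
In particular the minimum on the left exists.
\end{theo}

\begin{proof}
We first find a finite Galois extension $k'/k$ and a finite Galois-stable set $S\subset k'^*$, with $[k(S):k]$ dividing $I/r$, such that
\begin{equation}\label{split}
\min_{w|v'}w(\varphi)=-\min_{s\in S}v'(s)
\end{equation}
for every valuation $v'$ of $k'$. Here $w$ runs over valuations of $k'(F)$.

\medskip
{\bf Step I - The inequality in genus zero.}
Over the splitting field $k'$ of $\Delta_F$ we have $F\cong\PP^1$ and $r\Delta_F=p_1+\dots+p_{2r}$, where no point occurs more than $r$ times. The degree $[k':k]$ divides $(2r)!$. Choose a coordinate $x$ in which all the $p_i$ are finite. For $p\ne q$ the form
$$
\lambda_{p,q}=d\log\frac{x-p}{x-q}=\frac{(p-q)\,dx}{(x-p)(x-q)}
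$$
is determined by its poles and residues, so it does not depend on the coordinate. For each way of arranging $p_1,\dots,p_{2r}$ into $r$ ordered pairs $(p,q)$ with $p\neq q$, the product $\prod\lambda_{p,q}$ has the same divisor as $\varphi$. It therefore equals $s\varphi$ for some $s\in k'^*$. Let $S$ be the set of these constants; it is Galois-stable. By (\ref{dlog}) we have $w(s\varphi)\ge0$ for all $s\in S$, which is the inequality $\ge$ in (\ref{split}).

\medskip
{\bf Step II - Equality in genus zero.}
We count the points $p_i$ with multiplicity. Consider the discs
$$
\{z\mid v'(z-p_i)\ge v'(p_j-p_i)\},\qquad p_i\ne p_j.
$$
One of them contains all $2r$ points. Take a smallest one containing more than $r$ points, and change $x$ affinely so that it is the valuation ring of $v'$. Then fewer than $r$ points reduce to $\infty$. At most $r$ points have any given finite reduction: otherwise these points, not being all equal, would span a smaller disc of the same kind. After a M\"obius transformation with complex coefficients, no point reduces to $\infty$.

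Number the points so that those with equal reductions are consecutive. Then $p_i$ and $p_{i+r}$ have different reductions for $1\le i\le r$. Let $w|v'$ be the Gauss valuation, $w(\sum c_lx^l)=\min v'(c_l)$; if $v'$ is given by a divisor $E$, then $w$ is given by $E\times\PP^1$. The functions $x$, $x-p_i$ and $p_i-p_{i+r}$ are units for $w$, and $w(dx)=0$ by the equality case of (\ref{dlog}). So $\prod_i\lambda_{p_i,p_{i+r}}$ has weight zero. That is, $w(\varphi)=-v'(s)$ for some $s\in S$, and (\ref{split}) follows.

\medskip
{\bf Step III - Genus one.}
Over a finite Galois extension $k'$ we can write $F$ as
$$
y^2=(x-e_1)(x-e_2)(x-e_3),\qquad e_1+e_2+e_3=0,\qquad\varphi=(dx/y)^2.
$$
Once an origin is chosen these conditions determine $x$, and translations preserve $\varphi$. So the cubic depends only on $(F,\varphi)$, and its coefficients lie in $k$. The differential $\varphi$ is pulled back from the quadratic differential $dx^2/\prod(x-e_i)$ on $\PP^1$, which has simple poles at $e_1,e_2,e_3,\infty$. Weights are unchanged under finite extensions, so Steps I and II applied to this differential give (\ref{split}) with $S=\{e_i-e_j\mid i\ne j\}$. The degree $[k(S):k]$ divides $6$.

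\medskip
{\bf Step IV - Descent to $k$.}
Let $G$ be the Galois group of $k(S)/k$. Take one variable $T_s$ for each $s\in S$, and let $g_1,\dots,g_n\in k^*$ be the nonzero coefficients of
$$
\prod_{\tau\in G}\Big(\sum_{s\in S}\tau(s)T_s\Big)^{I/(r|G|)}.
$$
By Gauss's lemma, $\min_jv(g_j)=\frac Ir\min_sv'(s)$ for every extension $v'$ of $v$. The valuations of $k(F)$ over $v$ are the restrictions of the valuations of $k'(F)$ over these extensions. The theorem now follows from (\ref{split}).
\end{proof}

On any normal projective model $Y$ of $k$ put
$$
M=\sum_Q\mu(\ord_Q)\,Q.
$$
Theorem \ref{weight} says that the divisors $\dv g_j+IM$ are integral and effective, with no common component. So $IM$ is integral, and it is base point free as soon as $(g_1:\dots:g_n)$ is a morphism on $Y$.

\begin{proof}[Proof of Theorem \ref{moduli}]
It remains to identify $M$ with the moduli part. Fix a rational $r$-canonical form $\eta$ on $Y$, and represent $K_Y$ and $K_X$ by $\frac1r\dv\eta$ and $\frac1r\dv(\varphi\wedge\eta)$. Then $K_X+\Delta$ is vertical and $\Q$-linearly a pull-back. A function with vertical divisor lies in $\C(Y)$, so $K_X+\Delta=f^*(K_Y+G)$ for some $\Q$-divisor $G$. For $w|\ord_Q$, the log discrepancy of $(X,\Delta+tf^*Q)$ at $w$ is
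$$
\tfrac1rw(\varphi\wedge\eta)-\mult_Q(K_Y+G)-t=\tfrac1rw(\varphi)+1-\mult_QG-t.
$$
Hence $t_Q=\mu(\ord_Q)+1-\mult_QG$, which says that $B_Y=G-M$. The same computation applies on any higher model of $Y$.
\end{proof}

\section{Iitaka fibrations in Kodaira codimension one.}

We now transfer the log pluricanonical systems to the base of the Iitaka fibration. This step works in any dimension.

\begin{prop}\label{descent}
Given $\A$, there are a positive integer $I$ and a DCC set $\B\subset[0,1]\cap\Q$ with the following property. Let $(X,\Delta)$ be a projective lc pair with coefficients in $\A$ and $\kappa(K_X+\Delta)=\dim X-1\ge1$. Then there is a projective log smooth pair $(Y,B)$ with coefficients in $\B$, with $Y$ birational to the base of the Iitaka fibration, such that for every positive multiple $m$ of $I$ there is an isomorphism
$$
H^0(Y,\round{m(K_Y+B)})\cong H^0(X,\round{m(K_X+\Delta)})
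$$
preserving ratios of sections. In particular $K_Y+B$ is big.
\end{prop}

\begin{proof}
We may assume that $(X,\Delta)$ is log smooth and that the Iitaka fibration is a morphism $f\colon X\to Y_0$ to a smooth variety. Let $k=\C(Y_0)$ and let $F$ be the generic fibre. On a very general fibre $K_X+\Delta$ has Iitaka dimension zero, so $\deg(K_F+\Delta_F)=0$.

A nonzero coefficient $a$ of $\Delta_F$ satisfies $a\in\A$ and $2-a\in\A_\infty$. The set of such numbers satisfies both chain conditions, so it is finite. Let $r_0\ge2$ be a common denominator for it and put $I=r_0\cdot(2r_0)!$. As $12$ divides $I$, Theorem \ref{weight} holds with this $I$ in either genus, after raising the $g_j$ to a power. We use its notation $r,\varphi,\mu,g_j$. Put
$$
\B=\Big\{\frac{e-1+a+l/I}{e}\ \Big|\ e\in\Z_{>0},\ l\in\N,\ a\in\A\Big\}\cap[0,1].
$$
This set contains $0$, $1/I$ and $1$. It is a DCC set, because $l\le I$ and $e$ is bounded along any strictly decreasing sequence.

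Only finitely many prime divisors of $X$ have image of codimension at least two in $Y_0$. So there is a smooth projective model $Y\to Y_0$ on which $IM$ is base point free and such that
\begin{description}
\item[(*)] for every vertical prime divisor $E\subset X$ we have $\ord_E|_k=e\cdot\ord_Q$ for some prime divisor $Q\subset Y$ and some integer $e\ge1$.
\end{description}
Both properties persist on higher models. We do not need $X\dashrightarrow Y$ to be a morphism.

For a valuation $w=c\cdot\ord_E$ of $\C(X)$ put $a(w)=c(1-\mult_E\Delta)$ if $E$ is a divisor on $X$, and $a(w)=0$ if $E$ is exceptional over $X$. An $m$-canonical form $\omega$ is a section of $\round{m(K_X+\Delta)}$ if and only if
\begin{equation}\label{section}
w(\omega)\ge m\,a(w)
\end{equation}
for all $w$ of the first kind. Since the pair is lc, (\ref{section}) then holds for all $w$. For a prime divisor $Q\subset Y$ define
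$$
b_Q=1+\inf_{w|\ord_Q}\Big(\tfrac1rw(\varphi)-\mu(\ord_Q)-a(w)\Big).
$$

We claim that $b_Q\in\B$. By the definition of $\mu$, the bracket is at most zero for some $w$, and it is at least zero for every exceptional $w$. So either $b_Q=1$, or $b_Q<1$ and the infimum is attained at $w=\frac1e\ord_E$ for one of the finitely many divisors $E\subset X$ over $Q$. In that case $w(\varphi)\in\frac1e\Z$ and $\mu(\ord_Q)\in\frac1I\Z$. Thus $\frac1rw(\varphi)-\mu(\ord_Q)=l/(eI)$ with $l\in\N$, and
$$
b_Q=\frac{e-1+\mult_E\Delta+l/I}{e}\in\B.
$$
For all but finitely many $Q$ there is an $E$ over $Q$ with $e=1$ and $\mult_E\Delta=w(\varphi)=\mu(\ord_Q)=0$, and then $b_Q=0$. So $B'=\sum b_QQ$ is a divisor. As $b_Q$ depends only on the valuation $\ord_Q$, we may pass to a log resolution and assume that $B'$ has simple normal crossing support.

Let $I$ divide $m$. The conditions (\ref{section}) for horizontal divisors say that $\omega=\varphi^{m/r}\wedge\eta$ for a rational $m$-canonical form $\eta$ on $Y$, because $H^0(F,\mathcal O_F)=k$. For $w|\ord_Q$ we then have
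$$
w(\omega)=\tfrac mrw(\varphi)+\mult_Q\dv\eta+m.
$$
So (\ref{section}) holds for all $w|\ord_Q$ if and only if $\mult_Q(\dv\eta+mB'+mM)\ge0$. By (*), these conditions account for every vertical divisor of $X$. Therefore $\eta\mapsto\varphi^{m/r}\wedge\eta$ is an isomorphism
$$
H^0(Y,\round{m(K_Y+B'+M)})\cong H^0(X,\round{m(K_X+\Delta)}).
$$
Take $B=B'+\frac1IM'$ for a general member $M'\in|IM|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $I$ and $\B$ as in the proof of Proposition \ref{descent}. If $\dim X=1$, then $K_X+\Delta$ has degree zero and $I(K_X+\Delta)\sim0$ by the choice of $I$. Otherwise let $(Y,B)$ be given by the proposition, and put $D=K_Y+B$ and $\delta=\delta(\B)$.

If $\dim X=2$, then $Y$ is a curve, say of genus $g$, and $\deg D\ge\delta$. For $m\ge4/\delta^2$, (\ref{floor}) gives
$$
\deg\round{mD}\ge m\delta-1+(2g-2)/\delta\ge2g+1,
$$
so $\round{mD}$ is very ample. Thus the explicit number $I\roundup{4/\delta^2}$ works for surfaces.

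If $\dim X=3$, then $Y$ is a surface, and $I\cdot m_1(\B)$ works by Theorem \ref{bir}, which is proved in the next section. Let $m_0$ be a common multiple of these numbers.
\end{proof}

\section{Birationality for log surfaces of general type.}

This section is independent of the previous two. Fix $\A$ and put $\delta=\delta(\A)$. Throughout, $(Y,B)$ is a projective log smooth surface with coefficients in $\A$ such that $D=K_Y+B$ is big. We write $D=P+N$ for the Zariski decomposition and $V=P^2$ for the volume. Blowing up a point and giving the new curve coefficient one replaces $D$ by its pull-back plus an effective exceptional divisor. This replaces $P$ by its pull-back and does not change $V$.

\subsection{A bound in terms of the volume.}

The first lemma is a surface form of a familiar consequence of the bound on lengths of extremal rays (cf.\ \cite{bz}).

\begin{lemma}\label{contract}
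Let $H$ be a nef integral divisor, possibly zero, and let $D+2H=P_H+N_H$ be the Zariski decomposition. Let $\sigma\colon Y\to\bar Y$ be obtained by contracting, for as long as possible, $(-1)$-curves that lie in the image of $N_H$ and have degree zero on the image of $H$. Then $\sigma_*N_H\le\sigma_*B$ and $N_H\cdot H=0$.
\end{lemma}

\begin{proof}
At each contraction $P_H$ and $H$ are the pull-backs of their images, and the Zariski decomposition pushes forward to the Zariski decomposition. We may therefore work on $\bar Y$; normal crossings will not be used. Write $K=K_{\bar Y}$. Every component $E$ of $N_H$ now satisfies $(K+2H)\cdot E\ge0$, since either $K\cdot E\ge0$, or $E$ is a $(-1)$-curve and $H\cdot E\ge1$.

Write $B-N_H=\Gamma-G$ with $\Gamma,G\ge0$ having no common component. Then $G\le N_H$, so
$$
0=P_H\cdot G=(K+2H+\Gamma)\cdot G-G^2\ge-G^2.
$$
Negative definiteness gives $G=0$, that is, $N_H\le B$. A component $E$ of $N_H$ has $E^2<0$ and coefficient less than one in $\Gamma$. Hence
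$$
0=(K+\Gamma+2H)\cdot E>(K+E)\cdot E+2H\cdot E\ge-2+2H\cdot E,
$$
and the nonnegative integer $H\cdot E$ is zero.
\end{proof}

\begin{lemma}\label{ineq}
For every nef integral divisor $H$,
$$
V\,(D\cdot H+2H^2)\le2\,(P\cdot H)\,(V+2P\cdot H).
$$
\end{lemma}

\begin{proof}
For nef classes $L_1,L_2$ we have the reverse Khovanskii--Teissier inequality
$$
P^2\,(L_1\cdot L_2)\le2(P\cdot L_1)(P\cdot L_2).
$$
Indeed, write $L_i=c_iP+L_i'$ with $L_i'\cdot P=0$. Then $-(L_i')^2\le c_i^2P^2$, and the Cauchy--Schwarz inequality on the negative definite space $P^\perp$ gives $L_1'\cdot L_2'\le c_1c_2P^2$.

Take $L_1=H$ and $L_2=P_H$. By Lemma \ref{contract}, $H\cdot P_H=D\cdot H+2H^2$. On the other hand $P\cdot P_H\le P\cdot(D+2H)=V+2P\cdot H$.
\end{proof}

Put $s=\min\{1,\sqrt V\}$ and $\epsilon=\delta s/4$, and fix a rational number $t$ with $4/\epsilon<t<5/\epsilon$.

\begin{prop}\label{volbir}
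The divisor $K_Y+tP$ is pseudo-effective, and $|\round{mD}|$ is birational for every integer $m\ge21/(\delta^2s)$.
\end{prop}

\begin{proof}
Let $C$ be an irreducible curve with $C^2\ge0$. The number
$$
D\cdot C+2C^2=-2+2p_a(C)+C^2+B\cdot C
$$
is positive because $D$ is big, so it is at least $\delta$. By Lemma \ref{ineq}, $\delta V\le2V(P\cdot C)+4(P\cdot C)^2$. This forces
\begin{equation}\label{curve}
P\cdot C\ge\epsilon.
\end{equation}

Suppose that $K_Y+tP$ is not pseudo-effective. Since $P$ is nef, $K_Y+tP$ is negative on some $K_Y$-negative extremal ray. If the ray is spanned by a $(-1)$-curve, contract it and repeat. The image of $P$ stays nef and the image of $K_Y+tP$ stays non-pseudo-effective. We end with a line in $\PP^2$, or a fibre of a ruling, on which the image of $K_Y+tP$ is negative. The pull-back $C$ of a general such curve satisfies $tP\cdot C<-K_Y\cdot C\le3$, contradicting (\ref{curve}).

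Now let $m\ge21/(\delta^2s)$, so that $m>(1+t)/\delta$, and put $L=\round{mD}-K_Y$. By (\ref{floor}) and $D\ge P$,
$$
L-tP\ \ge\ (\tfrac1\delta-1)(K_Y+tP)+(m-\tfrac{1+t}\delta)D.
$$
The right side is big, so $L\sim_\Q tP+G$ with $G\ge0$.

Let $x,y\notin\Supp G$ be distinct very general points, and let $\pi$ be their blow-up, with exceptional curves $E_x,E_y$. An irreducible curve $C$ of multiplicity $e\ge1$ at $x$ satisfies $P\cdot C\ge\epsilon e$. For $e=1$ this follows from (S2) and (\ref{curve}). For $e\ge2$, (S2) and the Hodge index theorem give $P\cdot C\ge e\sqrt{V/2}$. Thus $\pi^*P-\epsilon E_x$ is nef, and so is $\pi^*P-\epsilon E_y$. Since $t\epsilon>4$, the divisor $\pi^*(L-G)-2E_x-2E_y$ is nef and big. By (S1),
$$
H^1\big(\pi^*(K_Y+L-\round G)-E_x-E_y\big)=0.
$$
So $|K_Y+L-\round G|$ separates $x$ and $y$. The same is then true of $|K_Y+L|=|\round{mD}|$, which is therefore birational.
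\end{proof}

\subsection{Bounding the volume.}

Let $\Sigma$ be a reduced simple normal crossing divisor on a smooth surface $W$. A \emph{nodal blow-up} of $(W,\Sigma)$ is a sequence of blow-ups $Y\to W$, each centred at a node of the reduced total transform of $\Sigma$. We write $\Sigma_Y$ for the reduced total transform on $Y$.

\begin{lemma}\label{bounded}
Suppose that $V\le1$. After replacing $(Y,B)$ by another log smooth pair with coefficients in $\A$ and the same volume, we can arrange the following.
\begin{description}
\item[(1)] $Y$ is a nodal blow-up of a projective pair $(W,\Sigma=\Sigma_1+\dots+\Sigma_n)$ in which any two components meet at most once, and $B$ and $N$ are supported on $\Sigma_Y$.
\item[(2)] There is a nef and big divisor $H$ on $W$ such that the intersection matrix of $K_W,H,\Sigma_1,\dots,\Sigma_n$ belongs to a finite list depending only on $\delta$.
\end{description}
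\end{lemma}

\begin{proof}
Let $m=\roundup{21/(\delta^2\sqrt V)}$, so that $t<m$ and $m^2V\le22^2/\delta^4$. After blowing up, the moving part $|H|$ of $|\round{mD}|$ is free. By Proposition \ref{volbir} it defines a birational morphism onto a surface $Z$ of degree $H^2$. We have $P\cdot H\le mP\cdot D=mV$, so Lemma \ref{ineq} gives
$$
D\cdot H+2H^2\le6m^2V.
$$

Let $\sigma\colon Y\to\bar Y$ be the contraction that Lemma \ref{contract} attaches to the zero divisor, and put $R=K_Y-\sigma^*K_{\bar Y}$. Then $R$ is effective and integral, and it contains every $\sigma$-exceptional curve. Since $\sigma_*N\le\sigma_*B$, we get $\Supp N\subset\Supp(B+R)$. The divisor $K_Y+tP-R=\sigma^*\sigma_*(K_Y+tP)$ is pseudo-effective, so
$$
(B+R)\cdot H\le(D+tP)\cdot H\le7m^2V.
$$
The nonzero coefficients of $B+R$ are at least $\delta$. Let $T\subset Z$ be the one-dimensional part of the image of $\Supp(B+N)$. We have bounded the degrees of $Z$ and $T$ in terms of $\delta$, so the pairs $(Z,T)$ lie in a bounded family.

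Resolve the generic members of this family and apply Noetherian induction. We obtain resolutions $W\to Z$ on which the exceptional curves and the preimage of $T$ lie in a simple normal crossing divisor $\Sigma$, such that the pairs $(W,\Sigma)$ occur in finitely many smooth families. After blowing up each node once, any two components meet at most once. Write $H$ also for the pull-back of the hyperplane class to $W$. Intersection numbers are locally constant in families, which gives (2).

Blow up $Y$ so that it dominates $W$. The push-forward of $B+N$ to $W$ is supported on $\Sigma$. Blow up nodes of $(W,\Sigma)$ for as long as $Y$ still dominates the result. This gives a nodal blow-up $Y'\to W$ and a morphism $\rho\colon Y\to Y'$ that is an isomorphism near the nodes of $\Sigma_{Y'}$. Away from these nodes $B'=\rho_*B$ has multiplicity at most one at every point, so $D-\rho^*(K_{Y'}+B')$ is effective and exceptional. Hence $K_{Y'}+B'$ has volume $V$ and negative part $\rho_*N$, and $(Y',B')$ satisfies (1).
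\end{proof}

The following statement is due to Alexeev \cite{alex}.

\begin{prop}\label{volume}
There is a constant $V_0=V_0(\A)>0$ such that $V\ge V_0$.
\end{prop}

\begin{proof}
Otherwise there are pairs $(Y_i,B_i)$ with volumes $1\ge V_1>V_2>\cdots$. We may assume that they are as in Lemma \ref{bounded} and that the matrices in (2) all coincide. We shall find $i<j$ with $V_i\le V_j$.

Label each component of $\Sigma_{Y_i}$ by the vector $u\in\N^n$ of its multiplicities in the pull-backs of $\Sigma_1,\dots,\Sigma_n$. Call this component $E_u$, and let $b_i(u)$ be its coefficient in $B_i$. Blowing up $E_u\cap E_{u'}$ creates $E_{u+u'}$. So, as for toric surfaces, the labels over a node $\Sigma_k\cap\Sigma_l$ give a regular subdivision of the corresponding coordinate quadrant, and the set of labels determines the nodal blow-up. Lemma \ref{wqo}, applied to the sets $\{(u,b_i(u))\}$, gives $i<j$ such that
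\begin{description}
\item[(**)] for each label $u$ of $Y_j$ there is a label $u'\le u$ of $Y_i$ with $b_i(u')\le b_j(u)$.
\end{description}
Blow up further nodes, giving the new curves coefficient one, until $Y_i$ and $Y_j$ have the same labels. This preserves (**), since for a new label of $Y_j$ we may take $u'=u$. The canonical class, the pull-back of $H$ and the curves $E_u$ now have the same intersection numbers on the two surfaces.

Since $B_i$ and $N_i$ are supported on $\Sigma_{Y_i}$, we can write
$$
P_i=K_{Y_i}+\sum_u(1-\alpha(u))E_u,\qquad\alpha(u)\ge1-b_i(u)\ge0.
$$
We claim that $\alpha(u')\le\alpha(u)$ for labels $u'\le u$. If $u'\neq u$, both lie in the closed quadrant of some node. Extend $\alpha$ to this quadrant, linearly between consecutive labels. Let $E_z$ be an exceptional curve over the node, with neighbours $E_{z_-}$ and $E_{z_+}$, and put $c=-E_z^2$. Then $z_-+z_+=cz$ and $(K_{Y_i}+\Sigma_{Y_i})\cdot E_z=0$, so
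$$
0\le P_i\cdot E_z=c\,\alpha(z)-\alpha(z_-)-\alpha(z_+).
$$
Thus $\alpha$ is concave on the quadrant. It is also homogeneous and nonnegative, so $\alpha(u)\ge\alpha(u')+\alpha(u-u')\ge\alpha(u')$, as claimed.

Now copy $P_i$ to $Y_j$ by putting $P'=K_{Y_j}+\sum_u(1-\alpha(u))E_u$. With $u'$ as in (**),
$$
1-\alpha(u)\le1-\alpha(u')\le b_i(u')\le b_j(u),
$$
so $P'\le K_{Y_j}+B_j$. Moreover $(P')^2=V_i>0$ and $P'\cdot H=P_i\cdot H>0$. Hence $P'$ and $P_j$ lie in the same component of the cone of classes with positive square, and the Hodge index theorem gives
$$
\sqrt{V_iV_j}\le P'\cdot P_j\le(K_{Y_j}+B_j)\cdot P_j=V_j.
$$
So $V_i\le V_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bir}]
It is enough to treat the round down, and for this we may pass to a log resolution. By Propositions \ref{volbir} and \ref{volume} we can take $m_1=\roundup{21/(\delta^2\min\{1,\sqrt{V_0}\})}$.
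\end{proof}

{\em Remark.} The only constant that our argument leaves inexplicit is $V_0$. Substituting the explicit volume bound of \cite[Theorem 4.8]{am} makes $m_0$ and $m_1$ explicit.

\end{document}
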